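\documentclass[letterpaper,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\I}{\mathrm i}
\newcommand{\B}{\mathcal B}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{Linear-time algorithms of arbitrary order\\ for the spectral scattering problems of the Manakov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algorithms are constructed that solve the inverse and direct scattering problems for the Manakov system on a finite interval in $O(N)$ arithmetic operations, where $N$ is the number of samples. For data of any prescribed H\"older smoothness $s>0$, the uniform error is proved to be $O(N^{-s})$. The result holds for both signs of the nonlinearity and any number of polarization components, and solitons are allowed. It rests on a smoothing property of the scattering maps. Only their linear part needs the full grid, while the nonlinear correction is obtained from filtered data by extrapolated layer peeling on grids of $N^\theta$ points, $\theta<1$. The same construction gives the Jost coefficients at $N$ frequencies in $O(N\log N)$ operations, with an error bound uniform in the spectral parameter. A matching lower bound shows that the cost of reaching accuracy $\epsilon$ in either scattering problem is of exact order $\epsilon^{-1/s}$.
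\end{abstract}

\maketitle

\section{Introduction}

The Inverse Scattering Transform reduces the nonlinear Schroedinger equation to a direct and an inverse spectral problem \cite{ZS72}. Manakov \cite{Manakov74} extended it to the vector equation that governs polarized waves in a Kerr medium. In optical applications, such as transmission on two polarizations of a fiber \cite{Goossens17,Civelli18}, both problems must be solved numerically from sampled data. An algorithm is then judged by how its cost and its error depend on the number $N$ of samples.

Frumin \cite{Frumin20} carried the Toeplitz Inner Bordering (TIB) method \cite{Belai07,Frumin15} over to the Gelfand--Levitan--Marchenko equations (GLME) of the Manakov system. His algorithms take $O(N^2)$ operations and showed first order of accuracy in tests. Second order was reached in \cite{Chern23,Belai24}. For the scalar equation, Medvedev, Vaseva and Fedoruk \cite{HGTIB} obtained orders six and seven, and an extension to order nine is reported in \cite{Medvedev26}. All of these are bordering methods of Levinson's type and have quadratic cost.

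A second group of methods uses fast polynomial arithmetic and takes $O(N\log^2N)$ operations \cite{McClary83,WahlsPoor15,WahlsPoorInv}. It includes scalar inverse algorithms of second order \cite{Vaibhav18}, scalar direct algorithms of orders up to eight \cite{Chimmalgi19,Medvedev26}, and direct algorithms for the Manakov system \cite{deVries21}. The numerical stability of the fast discrete inverse transform is studied in \cite{Ni25,Ni26}. To our knowledge, $O(N\log^2N)$ is the best published cost for general data, even in the scalar case.

Here we determine the optimal relation between cost and accuracy. We solve both problems of \cite{Frumin20} in $O(N)$ operations with error $O(N^{-s})$ for data of class $C^s$, where $s$ may be arbitrarily large (Theorem~\ref{t:main}). The Jost coefficients then cost only a fixed number of ordinary Fourier transforms. No deterministic algorithm that reads $N$ samples has a better order of error (Theorem~\ref{t:lower}). In particular, linear cost at this accuracy cannot be obtained by thinning the samples and running an $O(N\log^2N)$ method.

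The idea is to separate the Born approximation, which is trivial to compute, from the nonlinear correction. The correction responds only weakly to rapid oscillations of the data. It can therefore be computed on a much coarser grid, provided the coarse data reproduce the \emph{primitive} of the fine data accurately.

Several ingredients are known. Smoothing properties of one-dimensional scattering maps were proved in \cite{Novikov96,Maspero14}, and smoothing is the basis of two-grid methods for linear integral equations \cite{Atkinson97}. We also use the layer peeling equations \cite{BLK85}, their divide-and-conquer solution \cite{McClary83,WahlsPoorInv}, and Stetter's method of error expansions \cite{Stetter65}. Richardson extrapolation was applied to the direct problem in \cite{Chimmalgi19}. Our contribution is the coarse-grid treatment of the nonlinear correction, together with the estimates that make it optimal.

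Section~\ref{s:2} reduces the scattering problems to one cubic Volterra equation. Section~\ref{s:3} discretizes this equation, and Section~\ref{s:4} expands the discretization error. The smoothing estimate and the coarse data are treated in Section~\ref{s:5}. Section~\ref{s:6} lists the steps of the algorithms, Section~\ref{s:7} proves their accuracy and optimality, and Section~\ref{s:8} concludes.

\section{Vector GLME and a Volterra equation}\label{s:2}

\subsection{The scattering problems}

The potential $q(x)$, $0\le x\le L$, is a column with $d$ complex components. The Manakov system has $d=2$, and the scalar equation has $d=1$. We put $\kappa=1$ in the defocusing case and $\kappa=-1$ in the focusing case, and use the variables
\[
\xi=2x,\qquad T=2L,\qquad g(\xi)=-\tfrac12\,q(\xi/2).
\]
A dagger denotes Hermitian conjugation, and $\|\cdot\|$ is the maximum norm.

For a continuous kernel $\Omega:[0,T]\to\mathbb C^d$, define on $[0,\xi]$ the operators
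\[
(Ru)(\tau)=\int_0^\tau\Omega(\tau-\sigma)u(\sigma)\,d\sigma,\qquad
(R^\dagger v)(\sigma)=\int_\sigma^\xi\Omega^\dagger(\tau-\sigma)v(\tau)\,d\tau .
\]
The GLME of \cite{Frumin20}, for a scalar $u(\xi,\cdot)$ and a column $v(\xi,\cdot)$, and the synthesizing relation are
\begin{equation}\label{glme}
u+\kappa R^\dagger v=0,\qquad v+Ru=-\Omega,\qquad g(\xi)=-v(\xi,\xi).
\end{equation}

In the focusing case $1-\kappa RR^\dagger\ge1$, and we call every kernel admissible. No condition is placed on the discrete spectrum. In the defocusing case we fix $0<\rho<1$ and call $\Omega$ admissible if the norm of $R$ on $L^2(0,T)$ is at most $\rho$. This corresponds to the usual requirement that the modulus of the reflection coefficient stay below one, and it gives $1-RR^\dagger\ge1-\rho^2$ for all $\xi\le T$. Both $R$ and $R^\dagger$ map $L^2$ boundedly into continuous functions. Hence, for an admissible kernel, the operator of system (\ref{glme}) is invertible on continuous functions, and its inverse is bounded in terms of $T$, $\|\Omega\|$ and $\rho$.

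The Jost coefficients, a scalar $a$ and a column $b$, are defined by
\begin{equation}\label{lax}
\psi_x=\begin{pmatrix}\I\lambda&\kappa q^\dagger\\ q&-\I\lambda\end{pmatrix}\psi,\qquad
\psi(L)=\begin{pmatrix}e^{\I\lambda L}\\0\end{pmatrix},\qquad
\psi(0)=\begin{pmatrix}a(\lambda)\\ b(\lambda)\end{pmatrix}.
\end{equation}
We consider three problems and denote the input of each by $f$.
\begin{itemize}
\item[(I)] The inverse problem: given $f=\Omega$, find $g$.
\item[(D)] The direct problem: given $f=g$, find $\Omega$.
\item[(J)] Given $f=g$, find the two functions on $[0,T]$ whose Fourier transforms are $a-1$ and $b$.
\end{itemize}

Write $s=s_0+s_1$ with an integer $s_0\ge0$ and $0<s_1\le1$. The class $\mathcal F_s$ consists of the inputs for which $f,f',\dots,f^{(s_0)}$ and the $s_1$-H\"older constant of $f^{(s_0)}$ are bounded by a fixed number $K>0$. In problem (I) the input must also be admissible. The number $K$ need not be small, and $f$ need not vanish at the endpoints.

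Constants $C$ may depend on $d,T,K,\rho,s$, on the order of the algorithm, and on the bound $W$ in the lemmas. They never depend on a grid step or on the scale $\ell$ introduced below.

\subsection{Reduction to one equation}

On the triangle $0\le\xi\le\tau\le T$ consider the layer peeling system for a column $w$ and a scalar $\alpha$:
\begin{equation}\label{peel}
\partial_\xi w(\xi,\tau)=-w(\xi,\xi)\,\alpha(\xi,\tau-\xi),\qquad
\partial_\xi\alpha(\xi,t)=-\kappa\,w^\dagger(\xi,\xi)\,w(\xi,\xi+t).
\end{equation}
We impose the conditions $w(\xi_1(\tau),\tau)=f(\tau)$ and $\alpha(\xi_2(t),t)=0$, where
\[
(\xi_1(\tau),\xi_2(t))=(0,0)\ \text{ for (I)},\qquad (\tau,0)\ \text{ for (D)},\qquad (\tau,T-t)\ \text{ for (J)}.
\]
Integrating and eliminating $\alpha$, we obtain the equivalent equation
\begin{equation}\label{volt}
w=f+\B(w,w,w),
\end{equation}
\begin{equation}\label{B}
\B(y_1,y_2,y_3)(\xi,\tau)=\kappa\int_{\xi_1(\tau)}^{\xi}d\eta\int_{\xi_2(\tau-\eta)}^{\eta}d\zeta\;
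y_1(\eta,\eta)\,y_2^\dagger(\zeta,\zeta)\,y_3(\zeta,\zeta+\tau-\eta).
\end{equation}
The integrals are oriented. A function of one variable, such as $f$, is regarded as a function of $\tau$ on the triangle. The map $\B$ is trilinear over the reals, and we abbreviate $\B(w,w,w)$ to $\B(w)$.

Define the level of a point as $\nu=\tau$ in (I) and (D), and as $\nu=T-\xi$ in (J). For $\mu>0$ let $|y|_\mu=\max e^{-\mu\nu}|y|$. Each factor in (\ref{B}) is evaluated at a level not exceeding that of $(\xi,\tau)$. Moreover, its level varies with slope $\pm1$ in one of the two integration variables. Integrating the exponential weight in that variable first, we get
\begin{equation}\label{weight}
|\B(y_1,y_2,y_3)|_\mu\le\frac T\mu\,|y_p|_\mu\prod_{i\ne p}\|y_i\|,\qquad p=1,2,3.
\end{equation}

Taking $\mu$ large shows that (\ref{volt}) has at most one continuous solution. It also shows that the linear equation $w=f+\B(f,f,w)$ has a solution, bounded in terms of $T$ and $\|f\|$. In (D) and (J) this solution satisfies $w(\tau,\tau)=f(\tau)$, so it solves (\ref{volt}). These two problems are thus solvable for every continuous input.

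Whenever (\ref{volt}) is solvable, define the output $S(f)$ by
\[
S(f)(t)=w(t,t)\ \text{ for (I)},\qquad w(0,t)\ \text{ for (D)},\qquad \bigl(\alpha(0,t),\,w(0,t)\bigr)\ \text{ for (J)}.
\]
In the last case
\begin{equation}\label{alpha}
\alpha(0,t)=\kappa\int_0^{T-t}w^\dagger(\zeta,\zeta)\,w(\zeta,\zeta+t)\,d\zeta .
\end{equation}
The next lemma is the vector form of a classical correspondence \cite{BLK85}. It shows that $S(f)$ is the required answer.

\begin{lemma}\label{l:red}
(a) Let $\Omega$ be admissible and let $g$ be given by (\ref{glme}). There is a function $w$, bounded in terms of $T,\|\Omega\|,\rho$, that solves (\ref{volt}) both for (I) with $f=\Omega$ and for (D) with $f=g$. It satisfies $w(0,\tau)=\Omega(\tau)$ and $w(\xi,\xi)=g(\xi)$.

(b) In problem (J),
\begin{equation}\label{jost}
a(\lambda)=1+\int_0^T\alpha(0,t)e^{\I\lambda t}dt,\qquad b(\lambda)=\int_0^Tw(0,t)e^{\I\lambda t}dt .
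\end{equation}
\end{lemma}

\begin{proof}
(a) Let a row $U(\xi,\cdot)$ and a $d\times d$ matrix $V(\xi,\cdot)$ solve the companion system
\begin{equation}\label{comp}
(U+\kappa R^\dagger V)(\sigma)=-\Omega^\dagger(\xi-\sigma),\qquad V+RU=0,
\end{equation}
and put
\[
w(\xi,\tau)=\Omega(\tau)+\kappa\int_0^\xi V^\dagger(\xi,\xi-\sigma)\,\Omega(\tau-\sigma)\,d\sigma,\qquad
\alpha(\xi,t)=\kappa\int_0^\xi v^\dagger(\xi,\sigma)\,\Omega(\sigma+t)\,d\sigma .
\]
These functions have the stated bound and depend continuously on $\Omega$ in the maximum norm. It therefore suffices to prove the assertion for $\Omega\in C^1$. In that case $u,v,U,V$ are of class $C^1$ for $\xi>0$. Indeed, after $[0,\xi]$ is rescaled to $[0,1]$, the invertible operator of the system is $C^1$ in $\xi$, and the equations themselves give differentiability in the second variable.

Using $\Omega=-v-Ru$, $V=-RU$ and $R^\dagger v=-\kappa u$, we find
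\[
\kappa\int_0^\xi V^\dagger\Omega\,d\sigma=-\int_0^\xi(U+\kappa R^\dagger V)^\dagger u\,d\sigma=(Ru)(\xi).
\]
Hence $w(\xi,\xi)=\Omega(\xi)+(Ru)(\xi)=g(\xi)$. Evaluating (\ref{comp}) at zero now gives $U(\xi,0)=-g^\dagger(\xi)$ and $V(\xi,0)=0$.

Apply $\partial_\xi$ to (\ref{glme}), and apply $\partial_\xi+\partial_\sigma$ to (\ref{comp}), where $\sigma$ denotes the second variable. The derivatives satisfy the same linear system, with right-hand sides $(\kappa\Omega^\dagger(\xi-\sigma)g,\,0)$ and $(0,\,\Omega g^\dagger)$ respectively. By uniqueness,
\[
\partial_\xi v=-\kappa Vg,\qquad(\partial_\xi+\partial_\sigma)V=-vg^\dagger .
\]
Differentiating the definitions of $w$ and $\alpha$ with the help of these identities gives (\ref{peel}). Finally, $w(0,\tau)=\Omega(\tau)$ and $\alpha(0,t)=0$, so the boundary conditions of both (I) and (D) hold.

(b) Put
\[
\hat a(\xi)=1+\int_0^{T-\xi}\alpha(\xi,t)e^{\I\lambda t}dt,\qquad \hat b(\xi)=\int_\xi^Tw(\xi,\tau)e^{\I\lambda\tau}d\tau .
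\]
From (\ref{peel}) and $\alpha(\xi,T-\xi)=0$ we get $\hat a'=-\kappa g^\dagger e^{-\I\lambda\xi}\hat b$ and $\hat b'=-ge^{\I\lambda\xi}\hat a$. Also $\hat a(T)=1$ and $\hat b(T)=0$. Thus the column with components $\hat a(2x)e^{\I\lambda x}$ and $\hat b(2x)e^{-\I\lambda x}$ solves (\ref{lax}).
\end{proof}

The linear (Born) approximation to $S(f)$ is $f$ itself. We call
\[
Y(f)=S(f)-f
\]
the \emph{nonlinear correction}. In problem (J), an input is always added to or subtracted from the second component of an output.

\section{Discrete approximation}\label{s:3}

Let $\Delta=T/M$, and let the indices $0\le m\le n\le M$ label the grid point $(m\Delta,n\Delta)$. We approximate (\ref{volt}) by
\begin{equation}\label{dvolt}
w_{m,n}=f(n\Delta)+\B_\Delta(w,w,w)_{m,n},
\end{equation}
\begin{equation}\label{dB}
\B_\Delta(y_1,y_2,y_3)_{m,n}=\kappa\Delta^2\sum_{i=m_1}^{m-1}\ \sum_{l=m_2}^{i-1}(y_1)_{i,i}\,(y_2)^\dagger_{l,l}\,(y_3)_{l+1,\,l+n-i}.
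\end{equation}
Here $(m_1,m_2)$ equals $(0,0)$ for (I), $(n,0)$ for (D), and $(n,M-n+i+1)$ for (J). Sums are oriented: $\sum_{j}^{j'-1}=-\sum_{j'}^{j-1}$ if $j'<j$. Note that $i\le n-1$ in every term.

System (\ref{dvolt}) is explicit, so it has exactly one solution. In (I) and (D) its right-hand side contains only second indices smaller than $n$. In (J) the diagonal values are given, and the third factor has first index larger than $m$. The argument that gave (\ref{weight}) now involves a geometric series. It gives the same inequality for $\B_\Delta$, with $T/\mu$ replaced by $2T(\Delta+1/\mu)$.

\begin{lemma}\label{l:stab}
For each $W$ there are positive $\delta_0,\Delta_0,C$ with the following property. If $\|\tilde w\|\le W$ and the residual $Z=\tilde w-f-\B(\tilde w)$ satisfies $\|Z\|\le\delta_0$, then (\ref{volt}) has a solution $w$, and $\|w-\tilde w\|\le C\|Z\|$. The same holds for (\ref{dvolt}) when $\Delta\le\Delta_0$.
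\end{lemma}

\begin{proof}
The difference $y=w-\tilde w$ must satisfy $y=-Z+\B(\tilde w+y)-\B(\tilde w)$. On the ball $|y|_\mu\le e^{-\mu T}$ we have $\|y\|\le1$. There the right-hand side has Lipschitz constant at most $6T(\Delta+1/\mu)(W+1)^2$, with $\Delta=0$ in the continuous case. Choose $\mu$ and $\Delta_0$ so that this is at most $1/2$. If $\|Z\|\le e^{-\mu T}/2$, the map is a contraction of the ball into itself, and its fixed point satisfies $\|y\|\le2e^{\mu T}\|Z\|$.
\end{proof}

In particular, $S$ is defined at all continuous inputs $\tilde f$ within a fixed distance of any $f\in\mathcal F_s$, the corresponding solutions are uniformly bounded, and
\begin{equation}\label{lip}
\|S(\tilde f)-S(f)\|\le C\|\tilde f-f\| .
\end{equation}

To solve (\ref{dvolt}) quickly, introduce the formal power series
\[
P_m(z)=1+\Delta\sum_{j\ge1}\alpha_{m,j}z^j,\qquad Q_m(z)=\Delta\sum_{j\ge0}w_{m,m+j}z^j,
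\]
and the Schur-type recursion
\begin{equation}\label{schur}
\gamma_m=Q_m(0),\qquad zQ_{m+1}=Q_m-\gamma_mP_m,\qquad P_{m+1}=P_m-\kappa z\gamma_m^\dagger Q_{m+1}.
\end{equation}
In terms of coefficients it reads
\[
w_{m+1,n}=w_{m,n}-\Delta\,w_{m,m}\,\alpha_{m,n-m},\qquad
\alpha_{m+1,j}=\alpha_{m,j}-\kappa\Delta\,w^\dagger_{m,m}w_{m+1,m+j}.
\]
Suppose that $w_{m_1,n}=f(n\Delta)$, and that $\alpha_{0,j}=0$ in (I) and (D), or $\alpha_{M-j+1,j}=0$ in (J). Then summation of these relations gives (\ref{dvolt}). For the column $X_m$ with components $P_m,Q_m$, the recursion has the two equivalent matrix forms $zX_{m+1}=\mathbf F_mX_m$ and $X_m=\mathbf G_mX_{m+1}$, where
\[
\mathbf F_m=\begin{pmatrix}z(1+\kappa|\gamma_m|^2)&-\kappa z\gamma_m^\dagger\\-\gamma_m&1\end{pmatrix},\qquad
\mathbf G_m=\begin{pmatrix}1&\kappa z\gamma_m^\dagger\\ \gamma_m&z(1+\kappa\gamma_m\gamma_m^\dagger)\end{pmatrix}.
\]
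The standard fast procedures \cite{McClary83,WahlsPoor15,WahlsPoorInv} now apply as follows.

\emph{Problem (J).} Take $\gamma_m=\Delta f(m\Delta)$, $P_{M+1}=1$, $Q_{M+1}=0$, and compute $X_0=\mathbf G_0\cdots\mathbf G_MX_{M+1}$ by a binary product tree. By induction $P_m(0)=1$, $Q_m(0)=\gamma_m$ and $\deg X_m\le M-m$ for $m\le M$. Hence the boundary conditions hold. The output $(\alpha_{0,n},w_{0,n})$ is read from $X_0$.

\emph{Problem (D).} Dividing all these $X_m$ by the scalar series $P_0$ preserves (\ref{schur}) and the values $\gamma_m$, and it replaces $P_0$ by $1$. The output $w_{0,n}$ is therefore the $n$th coefficient of $Q_0/(\Delta P_0)$. This requires one division of power series.

\emph{Problem (I).} Take $P_0=1$ and $Q_0=\Delta\sum_{n=0}^M f(n\Delta)z^n$. The output is $w_{n,n}=\gamma_n/\Delta$. Given $X_m$ modulo $z^n$, the following recursion returns $\gamma_m,\dots,\gamma_{m+n-1}$ and the product $\mathbf F_{m+n-1}\cdots\mathbf F_m$. For $n=1$, read off $\gamma_m=Q_m(0)$. For $n>1$, first treat $X_m$ modulo $z^{n'}$, where $n'=\lfloor n/2\rfloor$. Apply the resulting matrix to $X_m$ and divide by $z^{n'}$, which gives $X_{m+n'}$ modulo $z^{n-n'}$. Treat this column in turn, and multiply the two matrices.

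With polynomial multiplication by the fast Fourier transform, each procedure costs $O(M\log^2M)$ operations. For $1\le n\le M$, we denote the $n$th output minus $f(n\Delta)$ by $Y_\Delta(f)(n\Delta)$. In problem (J) its first component is
\begin{equation}\label{dalpha}
\alpha_{0,n}=\kappa\Delta\sum_{l=0}^{M-n}w^\dagger_{l,l}\,w_{l+1,l+n}.
\end{equation}

\section{Expansion of the discretization error}\label{s:4}

Scheme (\ref{dvolt}) has only first order, and we shall raise the order by extrapolation. It will be applied to smooth inputs $\varphi$ whose high derivatives grow with $N$. To keep track of this growth, take a scale $0<\ell\le1$ and put
\[
\|y\|_j=\max_{|\beta|\le j}\ell^{|\beta|}\|\partial^\beta y\|,\qquad
|y|_{j,\mu}=\max_{|\beta|\le j}\ell^{|\beta|}|\partial^\beta y|_\mu ,
\]
where $\beta$ is a multi-index. Fix an integer $k\ge1$. The linearization of $\B$ at $w$ is
\[
\B'y=\B(y,w,w)+\B(w,y,w)+\B(w,w,y).
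\]

\begin{lemma}\label{l:reg}
Let $w$ solve (\ref{volt}) with input $\varphi$, and let $\|w\|\le W$.

(a) If $\varphi\in C^1$, then $w\in C^1$ and $\|\nabla w\|\le C(1+\|\varphi'\|)$.

(b) There is $\ell_0>0$ such that, if $\ell\le\ell_0$, $\varphi\in C^k$ and $\|\varphi\|_k\le W$, then $w\in C^k$, $\|w\|_k\le C$ and $\|Y(\varphi)\|_k\le C$. Moreover, $\|(1-\B')^{-1}y\|_j\le C\|y\|_j$ for $y\in C^j$, $0\le j\le k$.
\end{lemma}

\begin{proof}
In (\ref{B}) the variable $\xi$ enters only a limit of integration, and $\tau$ enters only the limits and $y_3$. All limits are affine. By induction, a derivative of $\B(y_1,y_2,y_3)$ of order $i\ge1$ therefore consists of two kinds of terms. The first is $\B(y_1,y_2,\partial_\tau^iy_3)$, which occurs only for the derivative $\partial_\tau^i$. The others are single integrals and point values of products of derivatives of $y_1,y_2,y_3$ of total order at most $i-1$. Multiplying by $\ell^i$ and using (\ref{weight}), we get
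\begin{equation}\label{star}
|\B(y_1,y_2,y_3)|_{j,\mu}\le\Bigl(\frac T\mu+Ce^{\mu T}\ell\Bigr)|y_p|_{j,\mu}\prod_{i\ne p}\|y_i\|_j,\qquad p=1,2,3,
\end{equation}
with $C$ independent of $\mu$. For $p=3$ and $j\ge1$ it is enough that $y_1,y_2\in C^{j-1}$, and their norms may be replaced by $\|y_i\|_{j-1}$.

Suppose that $\|w\|_{j-1}\le C$, which is true for $j=1$. Choose $\mu$ large and then $\ell$ small. By (\ref{star}), the operator $\B(w,w,\cdot)$ has norm at most $1/2$ on $C^j$ and on $C^0$ in the weighted norms. The Neumann series for $w=\varphi+\B(w,w,w)$, regarded as a linear equation in the last argument, then converges in $C^j$. It gives $\|w\|_j\le2e^{\mu T}\|\varphi\|_j$.

The case $j=1$, with one fixed small $\ell$, proves (a). Induction up to $j=k$ bounds $\|w\|_k$. The bound on $Y(\varphi)$ follows by restricting $w$ to the sides of the triangle and differentiating (\ref{alpha}). A last choice of $\mu$ and $\ell_0$ in (\ref{star}) makes the weighted norm of $\B'$ at most $1/2$ on each $C^j$, $j\le k$.
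\end{proof}

\begin{lemma}\label{l:exp}
Under the assumptions of Lemma~\ref{l:reg}(b), there are functions $Y_1,\dots,Y_{k-1}$, independent of $\Delta$, and a constant $\omega_0>0$ such that for $\omega=\Delta/\ell\le\omega_0$
\begin{equation}\label{exp}
\Bigl|Y_\Delta(\varphi)(t)-Y(\varphi)(t)-\sum_{j=1}^{k-1}\omega^jY_j(t)\Bigr|\le C\omega^k,\qquad t=\Delta,2\Delta,\dots,T .
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for $1\le p\le k$ and $y_1,y_2,y_3\in C^p$, at all grid points
\begin{equation}\label{cons}
\B_\Delta(y_1,y_2,y_3)=\sum_{j=0}^{p-1}\omega^j\B_j(y_1,y_2,y_3)+O\bigl(\omega^p\|y_1\|_p\|y_2\|_p\|y_3\|_p\bigr).
\end{equation}
Here $\B_0=\B$, the trilinear maps $\B_j$ do not depend on $\Delta$ or $p$, and
\begin{equation}\label{Bj}
\|\B_j(y_1,y_2,y_3)\|_i\le C\|y_1\|_{i+j}\|y_2\|_{i+j}\|y_3\|_{i+j},\qquad i+j\le k .
\end{equation}

The third factor in (\ref{dB}) is $y_3(\zeta+\Delta,\zeta+\tau-\eta)$, with $\zeta=l\Delta$, $\eta=i\Delta$, $\tau=n\Delta$. Expand it by Taylor's formula in the first argument about $\zeta$. The segment involved lies in the triangle because $\tau-\eta\ge\Delta$. Then apply, first to the inner and then to the outer sum, the Euler--Maclaurin formula
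\[
\Delta\sum_{l=l_0}^{l_1-1}\psi(l\Delta)=\int_{l_0\Delta}^{l_1\Delta}\psi\,dt+\sum_{j=1}^{p'-1}\frac{\mathrm B_j\Delta^j}{j!}\,\psi^{(j-1)}\Big|_{l_0\Delta}^{l_1\Delta}
+O\Bigl(\Delta^{p'}\max_{i\le p'}\|\psi^{(i)}\|\Bigr).
\]
Here $\mathrm B_j$ are the Bernoulli numbers, $\mathrm B_1=-1/2$, and the formula also holds for oriented sums. For a term that already carries the factor $\Delta^j$ we take $p'=p-j$. In problem (J) the inner sum includes both ends of $[\eta,T-\tau+\eta]$, and we split off its last term beforehand.

The resulting coefficient of $\Delta^j$ is a finite sum of integrals and point values of products of derivatives of total order at most $j$. All arguments and limits in it are affine. The remainder contains derivatives of total order at most $p$. Since $\Delta^j=\omega^j\ell^j$ and $\ell\le1$, this proves (\ref{cons}) and (\ref{Bj}).

Now put $w^{[0]}=w$, and define $w^{[j]}$ for $1\le j<k$ by
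\[
(1-\B')\,w^{[j]}=\sum_{\substack{i+j_1+j_2+j_3=j\\ j_1,j_2,j_3<j}}\B_i\bigl(w^{[j_1]},w^{[j_2]},w^{[j_3]}\bigr),
\]
where all indices are nonnegative. In each term $k-j+i\le k-\max(j_1,j_2,j_3)$. Hence (\ref{Bj}) and Lemma~\ref{l:reg}(b) give $\|w^{[j]}\|_{k-j}\le C$ by induction.

Substitute $\tilde w=\sum_{j<k}\omega^jw^{[j]}$ into (\ref{dvolt}). The terms with $j_1+j_2+j_3\ge k$ are $O(\omega^k)$. To each remaining term apply (\ref{cons}) with $p=k-j_1-j_2-j_3$. All powers of $\omega$ below the $k$th cancel by the definition of $w^{[j]}$, so the residual is $O(\omega^k)$. By Lemma~\ref{l:stab}, the solution of (\ref{dvolt}) equals $\tilde w+O(\omega^k)$.

Restriction to the sides of the triangle proves (\ref{exp}), except for the first component in (J). For that component, insert $\tilde w+O(\omega^k)$ into (\ref{dalpha}) and expand this single sum exactly as the inner sum above.
\end{proof}

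\section{Smoothing property and coarse data}\label{s:5}

The size of the primitive of a function $\delta$ is measured by
\[
\|\delta\|_*=\max_{0\le t\le T}\Bigl|\int_0^t\delta(\sigma)\,d\sigma\Bigr| .
\]
For a rapidly oscillating $\delta$ this is much smaller than $\|\delta\|$. To first order, the nonlinear correction responds only to this weaker norm.

\begin{lemma}\label{l:smooth}
Let $w$ solve (\ref{volt}) with input $\varphi\in C^1$, and let $\|w\|\le W$. If $\delta$ is continuous and $\|\delta\|$ is below a constant depending on $W$ and $T$, then
\[
\|Y(\varphi+\delta)-Y(\varphi)\|\le C\Gamma,\qquad \Gamma=(1+\|\varphi'\|)\,\|\delta\|_*+\|\delta\|^2 .
\]
\end{lemma}

\begin{proof}
Take $\tilde w=w+\delta$ as an approximate solution for the input $\varphi+\delta$. Its residual is
\[
Z=\B(w)-\B(w+\delta)=-\B'\delta+O(\|\delta\|^2).
\]
For $\Psi\in C^1$, integration by parts over any subinterval of $[0,T]$ gives
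\begin{equation}\label{parts}
\Bigl|\int\delta\,\Psi\,dt\Bigr|\le\|\delta\|_*\bigl(2\|\Psi\|+T\|\Psi'\|\bigr).
\end{equation}
In $\B(\delta,w,w)$, apply this to the outer integral, with the inner integral as $\Psi(\eta)$. In $\B(w,\delta,w)$ and $\B(w,w,\delta)$, apply it to the inner integral, where $\delta$ appears as $\delta^\dagger(\zeta)$ or $\delta(\zeta+\tau-\eta)$. In all three cases Lemma~\ref{l:reg}(a) gives $\|\Psi\|+\|\Psi'\|\le C(1+\|\varphi'\|)$. Thus $\|Z\|\le C\Gamma$.

We also have $\|Z\|\le C\|\delta\|$, so Lemma~\ref{l:stab} applies. The exact solution for the input $\varphi+\delta$ is therefore $w+\delta+O(\Gamma)$. This proves the claim for the outputs $w(t,t)$ and $w(0,t)$. For the output (\ref{alpha}), substitute $w+\delta+O(\Gamma)$ and bound the two terms linear in $\delta$ by (\ref{parts}).
\end{proof}

We next construct a smooth $\varphi$ that is close to the data in the norm $\|\cdot\|_*$. Fix an integer $r\ge1$, the order of the algorithm, and from now on let $k=r+1$. Let $h=T/N$, and suppose that the samples $f(nh)$, $0\le n\le N$, are known with errors at most $\varepsilon$.

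On each cell of this grid, interpolate the samples at $r+1$ consecutive nodes that include both ends of the cell. This gives a continuous piecewise polynomial $f_h$ of degree $r$. The interpolation is uniformly bounded and reproduces Taylor polynomials of $f$. Hence, for $f\in\mathcal F_s$ and $s\le r$,
\begin{equation}\label{interp}
\|f-f_h\|\le C(h^s+\varepsilon).
\end{equation}

Let $F(t)=\int_0^tf_h\,d\sigma$, and take a coarse step $H=T/M_0\ge h$ with $M_0\ge r$. For $0\le i\le M_0$, let $\Pi_i$ be the polynomial of degree at most $r$ that interpolates $F$ at $r+1$ consecutive coarse nodes including $iH$. On $[iH,(i+1)H]$ put
\begin{equation}\label{phi}
\Phi(t)=\Pi_i(t)+\chi\Bigl(\frac tH-i\Bigr)\bigl(\Pi_{i+1}(t)-\Pi_i(t)\bigr),\qquad \varphi=\Phi' .
\end{equation}
Here $\chi$ is the polynomial with $\chi(0)=0$, $\chi(1)=1$ and $\chi'(t)$ proportional to $t^{k+1}(1-t)^{k+1}$. At the node $iH$ the adjacent pieces agree with $\Pi_i$ through the derivative of order $k+1$. Therefore $\varphi\in C^k$.

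\begin{lemma}\label{l:coarse}
Let $f\in\mathcal F_s$, $0<s\le r$, and $E=H^s+\varepsilon$. Then
\[
\|f_h-\varphi\|\le CE,\qquad\|f_h-\varphi\|_*\le CHE,\qquad\|\varphi^{(j)}\|\le C(1+EH^{-j}),\quad0\le j\le k .
\]
\end{lemma}

\begin{proof}
Fix a coarse cell, and let $p$ be the Taylor polynomial of $f$ of degree $s_0\le r-1$ at its left end $iH$. By (\ref{interp}), $|f_h-p|\le CE$ on an interval of length $O(H)$ containing all nodes used for $\Pi_i$ and $\Pi_{i+1}$. On that interval the polynomial $\bar p(t)=F(iH)+\int_{iH}^tp\,d\sigma$ satisfies $|F-\bar p|\le CHE$.

The polynomials $\Pi_i-\bar p$ and $\Pi_{i+1}-\bar p$ have degree at most $r$ and are $O(HE)$ at $r+1$ nodes with spacing $H$. Their $j$th derivatives on the cell are thus $O(H^{1-j}E)$. By Leibniz's rule,
\[
|(\Phi-\bar p)^{(j)}|\le CH^{1-j}E,\qquad0\le j\le k+1 .
\]
The case $j=0$ gives $\|F-\Phi\|\le CHE$, which is the second estimate because $\Phi(0)=F(0)=0$. The case $j=1$ gives the first estimate. The third follows because the derivatives of $p$ are bounded by $C$.
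\end{proof}

The extra factor $H$ in the second estimate is the reason for interpolating the primitive. Interpolating $f$ itself at the coarse nodes would not produce it.

\section{Schematic of the algorithms}\label{s:6}

The parameters depend only on $N$ and $r$:
\begin{equation}\label{par}
M_0=\lceil N^{r/(r+1)}\rceil,\qquad M_1=\lceil N^\theta\rceil,\qquad\theta=1-\frac1{(r+1)^2}.
\end{equation}
Put $H=T/M_0$ and $\Delta_1=T/M_1$. The extrapolation weights are
\[
c_j=\frac{(-1)^{k-j}j^k}{j!\,(k-j)!},\qquad j=1,\dots,k .
\]
They are the Lagrange weights for extrapolation to zero from the nodes $1/j$, so
\begin{equation}\label{rich}
\sum_jc_j=1,\qquad\sum_jc_j\,j^{-p}=0,\quad1\le p<k .
\end{equation}

\subsection{Algorithm for the inverse scattering problem}

\begin{enumerate}
\item From the samples of $f=\Omega$, form the piecewise polynomial $f_h$.
\item Accumulate its integrals over the cells, evaluate $F(iH)$ for $0\le i\le M_0$, and form $\varphi$ by (\ref{phi}).
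\item For $j=1,\dots,k$, sample $\varphi$ with step $\Delta_1/j$ and run procedure (I) of Section~\ref{s:3}. This gives $Y_{\Delta_1/j}(\varphi)$.
\item At the points $t=\Delta_1,2\Delta_1,\dots,T$ compute
\[
\tilde Y(t)=\sum_{j=1}^kc_j\,Y_{\Delta_1/j}(\varphi)(t).
\]
\item Extend $\tilde Y$ to each cell of length $\Delta_1$ in $[0,T]$ by polynomial interpolation at the $r+1$ nearest of these points.
\item Return $\tilde S=f_h+\tilde Y$. The computed potential is $-2\tilde S(2x)$.
\end{enumerate}

\subsection{Algorithm for the direct scattering problem}

\begin{enumerate}
\item Carry out steps 1 and 2 above with the samples of $f(\xi)=-q(\xi/2)/2$.
\item Carry out steps 3--5 with procedure (D) or (J) in place of (I).
\item Return $\tilde S=f_h+\tilde Y$. With (D), this is the computed kernel. With (J), substitute its two components into (\ref{jost}) to obtain the computed Jost coefficients $\tilde a$ and $\tilde b$.
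\end{enumerate}

\section{Verification of the algorithms: error, cost and optimality}\label{s:7}

We count arithmetic operations on complex numbers and indices, performed exactly. The complex exponentials needed for Fourier transforms are taken as available.

\begin{theorem}\label{t:main}
Fix $r\ge1$, $d\ge1$ and $\kappa=\pm1$. For each of the problems (I), (D) and (J), the algorithm of Section~\ref{s:6} takes $O(N)$ operations, with a constant depending only on $r$ and $d$. Its output can be evaluated at any point in $O(1)$ operations.

For every $0<s\le r$ there are $C$, $N_0$ and $\varepsilon_0>0$ such that
\begin{equation}\label{main}
\|\tilde S-S(f)\|\le C(N^{-s}+\varepsilon)
\end{equation}
for all $f\in\mathcal F_s$, all $N\ge N_0$, and all sample errors of size at most $\varepsilon\le\varepsilon_0$. The algorithm does not use the values of $s$, $K$, $\rho$ or $\varepsilon$.
\end{theorem}

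\begin{proof}
Steps 1 and 2 take $O(N)$ operations. Step 3 solves $k$ discrete problems of sizes at most $kM_1$, which takes $O(N^\theta\log^2N)=o(N)$ operations. Steps 4 and 5 take $O(M_1)$. The output is a sum of two piecewise polynomials of degree $r$ on uniform grids, so one evaluation takes $O(1)$ operations.

Since $S(f_h)=f_h+Y(f_h)$, the error splits as
\begin{equation}\label{split}
S(f)-\tilde S=\bigl[S(f)-S(f_h)\bigr]+\bigl[Y(f_h)-Y(\varphi)\bigr]+\bigl[Y(\varphi)-\tilde Y\bigr].
\end{equation}
Take $N_0$ large and $\varepsilon_0$ small, so that $H$ and $E=H^s+\varepsilon$ are small, and in particular at most one. By (\ref{interp}) and Lemma~\ref{l:coarse}, both $f_h$ and $\varphi$ lie within $CE$ of $f$. By Lemma~\ref{l:stab}, equation (\ref{volt}) has uniformly bounded solutions for these two inputs. All terms of (\ref{split}) are therefore defined.

The first bracket is at most $C(h^s+\varepsilon)$, by (\ref{lip}) and (\ref{interp}).

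For the second bracket, apply Lemma~\ref{l:smooth} with $\delta=f_h-\varphi$. By Lemma~\ref{l:coarse},
\[
\|Y(f_h)-Y(\varphi)\|\le C\bigl[(1+E/H)HE+E^2\bigr]\le C(HE+E^2).
\]

For the third bracket, choose the scale $\ell=HE^{-1/k}$. Then $\ell\le H^{1-s/k}\le H^{1/k}$, which is below $\ell_0$ for large $N$. Lemma~\ref{l:coarse} gives
\[
\ell^j\|\varphi^{(j)}\|\le C\bigl(1+E^{1-j/k}\bigr)\le C,\qquad0\le j\le k ,
\]
so the assumptions of Lemma~\ref{l:reg}(b) hold. By (\ref{par}), $\Delta_1/H\le2N^{-r/(r+1)^2}$, and hence $(\Delta_1/H)^k\le CH$. For $\omega=\Delta_1/\ell$ this gives
\[
\omega^k=(\Delta_1/H)^kE\le CHE .
\]
In particular $\omega\le\omega_0$ for large $N$. Apply Lemma~\ref{l:exp} on the $k$ grids, with $\omega/j$ in place of $\omega$. By (\ref{rich}), the functions $Y_1,\dots,Y_{k-1}$ cancel in step 4, so $|\tilde Y-Y(\varphi)|\le C\omega^k$ at the nodes. The interpolation in step 5 is uniformly bounded, and its own error is at most $C\Delta_1^k\|Y(\varphi)^{(k)}\|\le C\omega^k$ by Lemma~\ref{l:reg}(b). The third bracket is thus at most $CHE$.

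It remains to note that
\[
HE+E^2\le C(H^{s+1}+H^{2s}+\varepsilon)\le C(N^{-s}+\varepsilon).
\]
The last inequality holds because $H\le TN^{-r/(r+1)}$, while $r(s+1)\ge s(r+1)$ and $2r\ge r+1$.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem~\ref{t:main},
\[
\sup_{\operatorname{Im}\lambda\ge0}\Bigl(|\tilde a(\lambda)-a(\lambda)|+|\tilde b(\lambda)-b(\lambda)|\Bigr)\le C(N^{-s}+\varepsilon).
\]
The values of $\tilde a$ and $\tilde b$ at any $N$ equally spaced real points can be computed in $O(N\log N)$ operations.
\end{corollary}

\begin{proof}
The bound follows from (\ref{jost}) and (\ref{main}), since $|e^{\I\lambda t}|\le1$. A piecewise polynomial equal to $\sum_pc_{n,p}(t-nh)^p$ on the $n$th cell has the Fourier transform
\[
\sum_{p=0}^r\Bigl(\int_0^ht^pe^{\I\lambda t}dt\Bigr)\sum_nc_{n,p}\,e^{\I\lambda nh}.
\]
The integrals are elementary. Each inner sum is a chirp transform, computable at $N$ equally spaced points in $O(N\log N)$ operations \cite{Rabiner69}. Apply this to $f_h$ and, with step $\Delta_1$, to $\tilde Y$.
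\end{proof}

The order in (\ref{main}) cannot be improved, even if only one output value is required and the samples are chosen adaptively. We use the classical method of indistinguishable inputs \cite{Novak88}.

\begin{theorem}\label{t:lower}
For every $s>0$ there is $c_*>0$ with the following property. Any deterministic algorithm that reads at most $N$ exact point values of $f$ has an error of at least $c_*N^{-s}$ for some $f\in\mathcal F_s$. This holds for the single value $S(f)(T)$ in problems (I) and (D), and for $b(0)$ in problem (J).
\end{theorem}

\begin{proof}
Let $\vec e$ be a unit vector and let $c>0$ be a small constant. Run the algorithm on $f_0=c\,\vec e$. Divide $[T/2,T]$ into $2N$ equal open intervals, and select $N$ of them that contain no point read by the algorithm. On each selected interval place a rescaled copy of a fixed smooth nonnegative bump, with height $c'N^{-s}$. Let $\psi$ be the sum of the bumps.

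For a small $c'>0$ independent of $N$, the $C^s$ norm of $\psi$ is at most $c$. Moreover, $\psi(T)=0$ and
\[
\int_0^T\eta\,\psi(\eta)\,d\eta\ge c''\|\psi\|,
\]
where $c''>0$ depends only on $T$ and the shape of the bump. If $2c\le K$ and $2cT\le\rho$, both $f_0$ and $f_1=(c+\psi)\vec e$ belong to $\mathcal F_s$. The algorithm gives the same answer for both. It suffices to show that the true answers differ by at least a fixed multiple of $\|\psi\|=c'N^{-s}$.

Consider (I) and (D). In this paragraph the constants $C$ do not depend on $c$. For small $c$, equation (\ref{volt}) is a contraction on the ball $\|w\|\le4c$. Let $w_i$ be the solution for $f_i$, and put $y_i=w_i-f_i=\B(w_i)$. Then
\[
\|w_1-w_0\|\le2\|\psi\|,\qquad\|y_i\|\le Cc^3,\qquad\|y_1-y_0\|\le Cc^2\|\psi\| .
\]
Expanding $y_i=\B(f_i+y_i)$ by trilinearity gives
\[
\|y_1-y_0-\B(f_1)+\B(f_0)\|\le Cc^4\|\psi\| .
\]
At the output point, which is $(T,T)$ for (I) and $(0,T)$ for (D), the modulus of $\B(f_1)-\B(f_0)$ equals
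\[
\int_0^T\!\!\int_0^\eta\Bigl[\bigl(c+\psi(\eta)\bigr)\bigl(c+\psi(\zeta)\bigr)\bigl(c+\psi(\zeta+T-\eta)\bigr)-c^3\Bigr]d\zeta\,d\eta\ \ge\ c^2c''\|\psi\| .
\]
Since $f_1(T)=f_0(T)$, the two answers differ by at least $c^2c''\|\psi\|/2$ when $c$ is small enough.

In problem (J), let $f=\phi\,\vec e$ with real $\phi$. Solving (\ref{lax}) at $\lambda=0$ gives $b(0)=\vec e\,\sinh\int_0^T\phi\,dt$ for $\kappa=1$, and $b(0)=\vec e\,\sin\int_0^T\phi\,dt$ for $\kappa=-1$. For small $c$ the two answers differ by at least $\frac12\int_0^T\psi\,dt\ge c''\|\psi\|/(2T)$.
\end{proof}

Reading a sample costs at least one operation. Theorem~\ref{t:lower}, together with Theorem~\ref{t:main} for $r=\lceil s\rceil$, therefore shows that the least worst-case cost of computing $S(f)$ deterministically on $\mathcal F_s$ with uniform error $\epsilon$ is $\Theta(\epsilon^{-1/s})$ as $\epsilon\to0$.

\section{Conclusion}\label{s:8}

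The inverse and direct scattering problems for the focusing and defocusing Manakov systems can be solved to any fixed order of accuracy in $O(N)$ operations. On H\"older classes both the order of the error and the cost are optimal, and errors in the samples are amplified only by a bounded factor. The Jost coefficients are obtained at the cost of a fixed number of linear Fourier transforms. The scalar Zakharov--Shabat problem is included as the case $d=1$.

These statements concern the continuous problems on a fixed interval and a fixed class of data, as $N\to\infty$. The error constants may grow rapidly with $L$, $K$, $r$ and $1/(1-\rho)$. For large $r$ the exponent $\theta$ is close to one, so the coarse-grid stage becomes negligible only at very large $N$. Rounding errors have not been analyzed, and no numerical tests are reported. The grid sizes at which the algorithms outperform existing codes remain to be determined.

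\end{document}
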